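# A Short Proof of the Exact Random Coding Secrecy Exponents for the Wiretap Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastani Parizi, Telatar and Merhav determined the exact resolvability and secrecy exponents of i.i.d. and constant-composition random codes. We give a short proof of their result, in both its finite-length and its asymptotic form. The expected output divergence of a random code is the mutual information between the codebook and the channel output. Since the $M$ codewords are independent, this is at least $M$ times the information carried by one codeword, which has a closed form. It follows that the standard one-shot upper bound is tight within a factor $8+o(1)$ for both ensembles, uniformly in the rate. The exponents are then read off from the joint type of a single codeword and its output.

**Index Terms.** Wiretap channel, channel resolvability, soft covering, secrecy exponent, ensemble converse.

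## I. Introduction

In the wiretap channel of Wyner [1] and of Csiszár and Körner [2], a sender must deliver a message $S$ to a receiver while an eavesdropper observes the transmission through a channel $W$. The usual code gives each message its own list of about $e^{nR}$ codewords, and sends a random member of that list. If $R$ exceeds the mutual information across $W$, the lists induce nearly the same distribution on the eavesdropper's observation $Z^n$, and the leakage $I(S;Z^n)$ is exponentially small in $n$. Its rate of decay is the *secrecy exponent*.

Hayashi [3], [4] gave lower bounds on this exponent. Bastani Parizi, Telatar and Merhav [5] found its exact value for the average code of the i.i.d. and constant-composition ensembles. The hard direction is the *ensemble converse*, a lower bound on the expected divergence between the output distribution of a random code and its mean. They obtain it by studying the fluctuations of a sum of exponentially many heavy-tailed random variables.

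### A. Contribution and Paper Outline

We prove the main result of [5] (Theorems 3 and 4 and Corollary 5 there) without studying those fluctuations. The chain rule for mutual information reduces the converse to one codeword, and concavity of the logarithm finishes it. We also shorten the passage from the finite-length exponents to their limits. Apart from basic properties of information measures, we use only the standard estimates for types and, for one alternative formula, the minimax theorem.

Section II fixes notation, and Section III relates leakage to resolvability. Section IV states the results. Section V proves the finite-length theorem, and the Appendix proves the asymptotic one.

### B. Related Work

The closest later proof is due to Yassaee [9], who treats i.i.d. codes on general alphabets and also finds the polynomial prefactor. His converse makes the code size Poisson, thins the resulting sum, applies a third-moment inequality, and concludes by a change of measure and the Berry–Esseen theorem. Yu and Tan [7] extended the i.i.d. exponent to Rényi divergences using types. Yagli and Cuff [8] found the exponents of both ensembles under total variation, using type enumeration and Poissonization. Recent quantum results for Rényi divergence [10] and trace distance [11] rely on Rosenthal inequalities.

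Several of our ingredients are known. The upper bound in Section V-B is the Jensen argument of Hayashi [3] and of Hou and Kramer [6]. Reading the expected divergence as a mutual information is also familiar; see, for example, [12]. Superadditivity of mutual information over independent inputs is a textbook fact [13]. The reduction in Section III and the evaluation of the likelihood ratio on a type class follow [5]. The step we have not seen elsewhere is the use of superadditivity to prove the ensemble converse, which gives the lower bound of Lemma 4.

## II. Notation

Alphabets are finite, logarithms are natural, $0\log 0=0$, and $[a]^+=\max\{a,0\}$. An input distribution $P$ and a channel $W$ have joint distribution $P\times W$, output distribution $P\circ W$ and mutual information $I(P,W)$. The marginals of a distribution $Q$ on $\mathcal X\times\mathcal Z$ are $Q_X$ and $Q_Z$. We write $Q\ll Q'$ if $\operatorname{supp}Q\subseteq\operatorname{supp}Q'$.

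We write $a_n\doteq b_n$ if $n^{-c}b_n\le a_n\le n^cb_n$ for all $n\ge n_0$. The constants $c$ and $n_0$ may depend on the channel and on the sequence of codeword distributions, but not on the rate or on the type under consideration.

An *$n$-type* is a distribution whose values are multiples of $1/n$, and $\mathcal T^n_P$ is the set of sequences of type $P$. We use the following facts [14, Ch. 2].

- There are at most $(n+1)^{|\mathcal A|}$ $n$-types on an alphabet $\mathcal A$. Hence a sum of nonnegative terms indexed by $n$-types is $\doteq$ its largest term.
- For an $n$-type $P$ and any distribution $P'$, we have $|\mathcal T_P^n|\doteq e^{nH(P)}$ and $(P')^n(\mathcal T_P^n)\doteq e^{-nD(P\|P')}$.
- Let $Q$ be a joint $n$-type. If a sequence of type $Q_X$ is sent through $W^n$, the input and output have joint type $Q$ with probability $\doteq e^{-nD(Q\|Q_X\times W)}$.

## III. Secrecy via Channel Resolvability

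Fix a channel $W\colon\mathcal X\to\mathcal Z$ and an input distribution $P_X$. Put $P_{XZ}=P_X\times W$ and $P_Z=P_X\circ W$. A random code $\mathcal C=(X_1^n,\dots,X_M^n)$ consists of independent codewords with a common distribution $P_{X^n}$. We consider two ensembles.

- In the *i.i.d. ensemble*, $P_{X^n}=P_X^n$.
- In the *constant-composition ensemble*, $P_{X^n}$ is uniform on $\mathcal T^n_{P_n}$, where the $n$-types $P_n$ converge to $P_X$.

The output distribution of the code, its mean, and the expected divergence between them are

$$
P_{\mathcal C}=\frac1M\sum_{i=1}^M W^n(\cdot|X_i^n),\qquad \bar P_{Z^n}=P_{X^n}\circ W^n,\qquad \Delta_n(M)=\mathbb E\,D(P_{\mathcal C}\|\bar P_{Z^n}).
$$

A random wiretap code consists of $M_{\rm s}$ independent random codes $\mathcal C^1,\dots,\mathcal C^{M_{\rm s}}$, each of size $M$. The message $S$ is uniform on $\{1,\dots,M_{\rm s}\}$, and the encoder sends a uniformly chosen codeword of $\mathcal C^S$. Let $\mathcal C^{\rm all}$ list all $MM_{\rm s}$ codewords. For each realization of the code,

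$$
I(S;Z^n)=\frac1{M_{\rm s}}\sum_s D(P_{\mathcal C^s}\|\bar P_{Z^n})-D(P_{\mathcal C^{\rm all}}\|\bar P_{Z^n}).
$$

Averaging over the code gives

$$
\mathbb E\,I(S;Z^n)=\Delta_n(M)-\Delta_n(MM_{\rm s}).\tag{1}
$$

It therefore suffices to find the exponent of $\Delta_n$ and to show that it increases strictly with the rate.

## IV. Exact Resolvability Exponents

### A. Main Result

Let $\mathcal Q$ be the compact convex set of joint distributions that vanish wherever $W(z|x)=0$, and let $\mathcal Q_n$ be the set of $n$-types in $\mathcal Q$. The functions

$$
\omega(Q)=\sum_{x,z}Q(x,z)\log W(z|x),\qquad d(Q)=D(Q\|Q_X\times W)=H(Q_X)-H(Q)-\omega(Q)
$$

are continuous on $\mathcal Q$. Write $Q'\sim Q$ if $Q'_X=Q_X$ and $Q'_Z=Q_Z$. For $Q\in\mathcal Q$ and $Q\in\mathcal Q_n$, respectively, set

$$
\phi(Q)=\min_{Q'\in\mathcal Q:\,Q'\sim Q}d(Q'),\qquad \phi_n(Q)=\min_{Q'\in\mathcal Q_n:\,Q'\sim Q}d(Q').
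$$

Finally, define

$$
\begin{aligned}
f(Q)&=\omega(Q)+H(Q_Z)+D(Q_Z\|P_Z), && Q\ll P_{XZ},\\
g(Q)&=\omega(Q)+H(Q_Z)+\phi(Q), && Q\in\mathcal Q,\\
g_n(Q)&=\omega(Q)+H(Q_Z)+\phi_n(Q), && Q\in\mathcal Q_n.
\end{aligned}\tag{2}
$$

The function $f$ is linear, since $f(Q)=\sum_{x,z}Q(x,z)\log\frac{W(z|x)}{P_Z(z)}$.

**Theorem 1** ([5, Theorem 3]). *Let $R\ge0$ and $M=\lfloor e^{nR}\rfloor$. If $I(P_X,W)>0$, then*

$$
\Delta_n(M)\doteq e^{-nE_n(R)},
$$

*where $E_n$ is given for the i.i.d. and constant-composition ensembles by*

$$
E_n^{\rm i.i.d.}(R)=\min_{Q\in\mathcal Q_n:\,Q\ll P_{XZ}}\bigl\{D(Q\|P_{XZ})+[R-f(Q)]^+\bigr\},
$$

$$
E_n^{\rm c.c.}(R)=\min_{Q\in\mathcal Q_n:\,Q_X=P_n}\bigl\{d(Q)+[R-g_n(Q)]^+\bigr\}.
$$

*If $I(P_X,W)=0$ and the codewords use only letters of $\operatorname{supp}P_X$, then $\Delta_n(M)=0$.*

**Theorem 2** ([5, Theorem 4]). *Let $R\ge0$. If $I(P_X,W)>0$, then*

$$
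\lim_{n\to\infty}-\frac1n\log\Delta_n(\lfloor e^{nR}\rfloor)=E(R),
$$

*where $E$ is given for the two ensembles by*

$$
E^{\rm i.i.d.}(R)=\min_{Q\ll P_{XZ}}\bigl\{D(Q\|P_{XZ})+[R-f(Q)]^+\bigr\},
$$

$$
E^{\rm c.c.}(R)=\min_{Q\in\mathcal Q:\,Q_X=P_X}\bigl\{d(Q)+[R-g(Q)]^+\bigr\}.
$$

*In the zero-information case of Theorem 1 the limit is $+\infty$. Both exponents are positive and strictly increasing for $R>I(P_X,W)$. Furthermore,*

$$
E^{\rm i.i.d.}(R)=\max_{0\le\lambda\le1}\{\lambda R-F_0(\lambda)\},\qquad
F_0(\lambda)=\log\sum_{(x,z)\in\operatorname{supp}P_{XZ}}\frac{P_X(x)W(z|x)^{1+\lambda}}{P_Z(z)^{\lambda}}.\tag{3}
$$

*Remark 1.* Substituting $Q=P\times V$, so that $d(Q)=D(V\|W|P)$, gives the constant-composition formulas of [5]. The distributions omitted from our minimizations have infinite divergence.

*Remark 2.* The proof in [5] assumes that $P_X$ and every $P_n$ have full support. We need a support condition only when $I(P_X,W)=0$, and there it cannot be dropped. For a noiseless binary channel with $P_n(1)=1/n$, one has $I(P_X,W)=0$ but $\Delta_n(M)>0$ for $n\ge2$.

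**Corollary 3** ([5, Corollary 5]). *Suppose that $R>I(P_X,W)>0$, $M=\lfloor e^{nR}\rfloor$ and $\frac1n\log M_{\rm s}\to R_{\rm s}>0$. For either ensemble,*

$$
\lim_{n\to\infty}-\frac1n\log\mathbb E\,I(S;Z^n)=E(R).
$$

*Proof.* The rates $\frac1n\log(MM_{\rm s})$ converge to $R+R_{\rm s}$. Theorem 1 is uniform in the rate, and each $E_n$ is $1$-Lipschitz. By Theorem 2, the two terms of (1) therefore have exponents $E(R)$ and $E(R+R_{\rm s})>E(R)$. The second term is negligible. ∎

### B. Comparison of Proofs

The proof of Theorem 1 in [5] counts the codewords of each joint type and splits the likelihood ratio into a light and a heavy part. It then uses multinomial covariances, fourth-moment tail bounds and a truncated variance inequality, and finally removes an additive error of order $1/M$. All of this is replaced here by (4)–(6) below. The same three formulas take the place of the Poissonization, thinning and moment estimates in the converse of [9], and they apply to both ensembles at once.

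For Theorem 2, [5] corrects the marginals of a type by an algorithm on a spanning tree, with a separate argument for disconnected supports. Lemma 5 instead uses a perturbation that never changes the marginals.

## V. Proof of Theorem 1

If $I(P_X,W)=0$, then $W(\cdot|x)=P_Z$ for all $x\in\operatorname{supp}P_X$. Every codeword then has output distribution $P_Z^n$, so $\Delta_n(M)=0$. The remaining case rests on a one-shot estimate.

### A. Preliminaries

In this subsection and the next two, $P$ is any input distribution and $W$ is any channel. Put $\bar P=P\circ W$, and discard the inputs and outputs of probability zero.

Draw $\mathcal C=(X_1,\dots,X_M)$ i.i.d. from $P$. Independently draw $J$ uniformly from $\{1,\dots,M\}$, and let $Z$ be the output of $W$ on input $X_J$. Then $(X_J,Z)\sim P\times W$, and the law of $Z$ given $\mathcal C$ is $P_{\mathcal C}=\frac1M\sum_iW(\cdot|X_i)$. Define

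$$
\Delta=\mathbb E\,D(P_{\mathcal C}\|\bar P),\qquad \ell(x,z)=\frac{W(z|x)}{\bar P(z)},\qquad L=\ell(X_J,Z).
$$

The law of $L$ does not depend on $M$.

**Lemma 4.** *For every $P$, $W$ and integer $M\ge1$,*

$$
\frac{\Pr\{L\ge2\}}{8}\;\mathbb E\log\Bigl(1+\frac LM\Bigr)\;\le\;\Delta\;\le\;\mathbb E\log\Bigl(1+\frac LM\Bigr).
$$

The next two subsections prove the two bounds.

### B. Achievability

We have $\Delta=\mathbb E\log\bigl(\frac1M\sum_i\ell(X_i,Z)\bigr)$. By symmetry we may evaluate this expectation given $J=1$. Then $(X_1,Z)\sim P\times W$, and the other codewords are independent of this pair. Since $\sum_xP(x)\ell(x,z)=1$ for every $z$, Jensen's inequality applied to $X_2,\dots,X_M$ gives

$$
\Delta\le\mathbb E\log\frac{L+M-1}{M}\le\mathbb E\log\Bigl(1+\frac LM\Bigr).
$$

### C. Ensemble Converse

We no longer condition on $J$. The output $Z$ has law $\bar P$, and its law given the code is $P_{\mathcal C}$. Hence $\Delta=I(X_1,\dots,X_M;Z)$. By the chain rule, the independence of the codewords, and symmetry,

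$$
\Delta=\sum_{i=1}^M I(X_i;Z,X_1,\dots,X_{i-1})\ge M\,I(X_1;Z).\tag{4}
$$

The first codeword is sent with probability $1/M$. Otherwise the output has law $\bar P$, whatever the value of $X_1$. Thus

$$
\Pr\{Z=z\mid X_1=x\}=\bar P(z)\bigl(1+u(x,z)\bigr),\qquad u(x,z)=\frac{\ell(x,z)-1}{M}.
$$

Because $\sum_z\bar P(z)u(x,z)=0$, we obtain

$$
I(X_1;Z)=\sum_{x,z}P(x)\bar P(z)\,h\bigl(u(x,z)\bigr),\tag{5}
$$

where $h(u)=(1+u)\log(1+u)-u=\int_0^u\log(1+v)\,dv$ is nonnegative for all $u\ge-1$.

We keep only the terms of (5) with $\ell\ge2$. For such a term put $t=\ell/M$, so that $u\ge t/2$. Concavity gives $\log(1+v)\ge\frac vt\log(1+t)$ for $0\le v\le t$, and therefore

$$
h(u)\ge\int_0^{t/2}\frac vt\log(1+t)\,dv=\frac{\ell}{8M}\log\Bigl(1+\frac\ell M\Bigr).\tag{6}
$$

Since $P(x)\bar P(z)\ell(x,z)=P(x)W(z|x)$, combining (4)–(6) yields

$$
\Delta\ge\frac18\,\mathbb E\Bigl[\mathbf 1\{L\ge2\}\log\Bigl(1+\frac LM\Bigr)\Bigr]\ge\frac{\Pr\{L\ge2\}}8\,\mathbb E\log\Bigl(1+\frac LM\Bigr).
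$$

The last step holds because conditioning on $L\ge2$ cannot lower the mean of an increasing function of $L$. This proves Lemma 4. ∎

### D. Derivation of Exponents for Each Ensemble

Assume $I(P_X,W)>0$, and apply Lemma 4 to $P_{X^n}$ and $W^n$. Now $L=W^n(Z^n|X^n)/\bar P_{Z^n}(Z^n)$, where $(X^n,Z^n)\sim P_{X^n}\times W^n$. Let $\hat Q\in\mathcal Q_n$ be the joint type of this pair.

*1) The i.i.d. ensemble.* Here $\bar P_{Z^n}=P_Z^n$, and $\hat Q$ ranges over the $n$-types $Q\ll P_{XZ}$. We have

$$
\Pr\{\hat Q=Q\}\doteq e^{-nD(Q\|P_{XZ})},\qquad L=e^{nf(\hat Q)}.\tag{7}
$$

*2) The constant-composition ensemble.* Here $\hat Q$ ranges over the $Q\in\mathcal Q_n$ with $Q_X=P_n$, and

$$
\Pr\{\hat Q=Q\}\doteq e^{-nd(Q)},\qquad L\doteq e^{ng_n(\hat Q)}.\tag{8}
$$

The first relation is one of the facts in Section II. For the second, let $(x^n,z^n)$ have joint type $Q$, so that $W^n(z^n|x^n)=e^{n\omega(Q)}$. The law $\bar P_{Z^n}$ is invariant under permutations of the coordinates. Hence

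$$
\bar P_{Z^n}(z^n)=\frac{1}{|\mathcal T^n_{Q_Z}|}\sum_{Q'\in\mathcal Q_n:\,Q'\sim Q}\Pr\{\hat Q=Q'\}\doteq e^{-n[H(Q_Z)+\phi_n(Q)]},
$$

and taking the ratio gives (8).

*3) Both ensembles.* By (2), both $f(Q)$ and $g_n(Q)$ are at least $\omega(Q)+H(Q_Z)$. This function is continuous on $\mathcal Q$ and equals $I(P_X,W)>0$ at $P_{XZ}$. Each count $n\hat Q(x,z)$ is binomial with at most $n$ trials and mean $nP_{XZ}(x,z)+o(n)$, so $\hat Q\to P_{XZ}$ in probability. It follows that $\Pr\{L\ge2\}\to1$. The two bounds of Lemma 4 thus differ by a factor $8+o(1)$, uniformly in $M$.

The functions $f$ and $g_n$ are bounded uniformly in $n$, so $L\le e^{cn}$ for some constant $c>0$. For $0\le t\le e^{cn}$,

$$
\tfrac12\min\{1,t\}\le\log(1+t)\le(1+cn)\min\{1,t\}.
$$

Together with $\frac12e^{nR}\le M\le e^{nR}$, this gives

$$
\Delta_n(M)\doteq\mathbb E\min\{1,Le^{-nR}\}.
$$

Split this expectation according to the value of $\hat Q$. By (7) and (8), the type $Q$ contributes, up to polynomial factors,

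$$
e^{-n\{D(Q\|P_{XZ})+[R-f(Q)]^+\}}\qquad\text{or}\qquad e^{-n\{d(Q)+[R-g_n(Q)]^+\}},
$$

respectively. There are polynomially many types, and the largest of these terms is $e^{-nE_n(R)}$. This proves Theorem 1. ∎

## VI. Conclusion and Discussion

For both ensembles, the information that the output carries about the whole codebook is, within a constant factor, the sum of what it carries about the individual codewords. This is why the Jensen upper bound has the correct exponent.

Lemma 4 does not use memorylessness. It determines the expected divergence up to a constant factor for any sequence of channels and any ensemble of independent, identically distributed codewords, provided that $\Pr\{L\ge2\}$ stays away from zero. The converse does use the mutual independence of the codewords, in (4). It therefore does not cover ensembles that are only pairwise independent, such as random affine codes.

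## Appendix: Proof of Theorem 2

By Theorem 1, the limit statement reduces to $E_n(R)\to E(R)$.

### A. Preliminaries

**Lemma 5.** *Let $Q_n\to Q$ in $\mathcal Q$, where $n$ runs through any infinite set of positive integers. Then $\phi(Q_n)\to\phi(Q)$. If $Q_n\in\mathcal Q_n$ for each $n$, then also $\phi_n(Q_n)\to\phi(Q)$. Consequently $g$ is continuous, and in the second case $g_n(Q_n)\to g(Q)$.*

*Proof.* Every limit point of the minimizers defining $\phi(Q_n)$ has the marginals of $Q$. Since $\mathcal Q$ is compact and $d$ is continuous, $\liminf\phi(Q_n)\ge\phi(Q)$. The same bound holds for $\phi_n$, because $\phi_n\ge\phi$.

For the reverse bound, let $Q'$ attain $\phi(Q)$, and let $\mathcal A=\{(x,z):Q'(x,z)\ne Q(x,z)\}$. On $\mathcal A$, both $W$ and $Q+t(Q'-Q)$ are positive for $0<t<1$.

Consider the linear space of matrices that vanish outside $\mathcal A$ and have zero row and column sums. It contains $Q'-Q$. It is defined by equations with integer coefficients, so its rational points are dense in it. Given $\epsilon>0$, take $t$ close to $1$, and then take a rational matrix $\Gamma$ in this space close to $t(Q'-Q)$, so that

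$$
Q+\Gamma>0\ \text{ on }\mathcal A,\qquad d(Q+\Gamma)\le\phi(Q)+\epsilon.
$$

Choose an integer $k\ge1$ for which $k\Gamma$ has integer entries, and put

$$
Q_n'=Q_n+\frac{\lfloor n/k\rfloor}{n}\,k\Gamma.
$$

The matrix $Q'_n$ has the marginals of $Q_n$ and converges to $Q+\Gamma$. It equals $Q_n$ outside $\mathcal A$, and for large $n$ it is positive on $\mathcal A$. Hence $Q_n'\in\mathcal Q$ for large $n$, and it is an $n$-type whenever $Q_n$ is. It is therefore feasible for $\phi(Q_n)$, and in the second case for $\phi_n(Q_n)$. Since $d(Q'_n)\to d(Q+\Gamma)\le\phi(Q)+\epsilon$ and $\epsilon$ is arbitrary, the lemma follows. ∎

### B. Convergence of the Exponents

For the i.i.d. ensemble, the objective is continuous on the simplex $\{Q\ll P_{XZ}\}$, and every point of this simplex is within $O(1/n)$ of an $n$-type in it. Hence $E_n^{\rm i.i.d.}(R)\to E^{\rm i.i.d.}(R)$.

For the constant-composition ensemble, take a subsequence along which $E_n^{\rm c.c.}(R)$ tends to its lower limit and the minimizers converge. Their limit lies in $\mathcal Q$ and has input marginal $P_X$. Lemma 5 then gives $\liminf E_n^{\rm c.c.}(R)\ge E^{\rm c.c.}(R)$.

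Conversely, let $Q=P_X\times V$ attain $E^{\rm c.c.}(R)$, with $V(\cdot|x)=W(\cdot|x)$ when $P_X(x)=0$. For each $x$, replace each number $nP_n(x)V(z|x)$ by its floor or its ceiling, in such a way that the sum over $z$ remains $nP_n(x)$. Dividing by $n$ gives types $Q_n\in\mathcal Q_n$ that have input marginal $P_n$ and converge to $Q$. Lemma 5 now gives $\limsup E_n^{\rm c.c.}(R)\le E^{\rm c.c.}(R)$.

### C. Positivity and Strict Monotonicity

Since $d(Q)=D(Q\|P_{XZ})$ when $Q_X=P_X$, both exponents have the form

$$
E(R)=\min_{Q\in\mathcal F}\bigl\{D(Q\|P_{XZ})+[R-b(Q)]^+\bigr\}.
$$

Here $\mathcal F$ is compact and convex and contains $P_{XZ}$. The function $b$, which is $f$ or $g$, is continuous, and $b(P_{XZ})=I(P_X,W)$. The objective can vanish only at $P_{XZ}$, so $E(R)>0$ exactly when $R>I(P_X,W)$.

Let $I(P_X,W)<R<R'$, and let $Q$ attain $E(R')$. If $b(Q)<R'$, then $[R-b(Q)]^+<[R'-b(Q)]^+$, and so $E(R)<E(R')$. Otherwise $b(Q)\ge R'>R$ and $D(Q\|P_{XZ})=E(R')>0$. For small $t>0$, the mixture $\tilde Q=(1-t)Q+tP_{XZ}$ still has $b(\tilde Q)>R$. Convexity of the divergence gives

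$$
E(R)\le D(\tilde Q\|P_{XZ})\le(1-t)E(R')<E(R').
$$

### D. Alternative Form of $E^{\rm i.i.d.}$

This step is the standard computation, as in [5]. Since $[a]^+=\max_{0\le\lambda\le1}\lambda a$,

$$
E^{\rm i.i.d.}(R)=\min_{Q\ll P_{XZ}}\ \max_{0\le\lambda\le1}\bigl\{\lambda R+D(Q\|P_{XZ})-\lambda f(Q)\bigr\}.
$$

The expression in braces is continuous, convex in $Q$ and affine in $\lambda$, and both variables range over compact convex sets. Under these conditions the minimax theorem [15] allows the minimum and maximum to be exchanged. Let $Q^{(\lambda)}$ be the distribution on $\operatorname{supp}P_{XZ}$ given by

$$
Q^{(\lambda)}(x,z)=e^{-F_0(\lambda)}P_X(x)W(z|x)^{1+\lambda}P_Z(z)^{-\lambda}.
$$

Then $D(Q\|P_{XZ})-\lambda f(Q)=D(Q\|Q^{(\lambda)})-F_0(\lambda)$, whose minimum over $Q$ is $-F_0(\lambda)$. This proves (3) and completes the proof of Theorem 2. ∎
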